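\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{G(S)}
\newcommand{\TD}{\mathcal{T}}
\newcommand{\CD}{\mathcal{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Reduce}{\textsc{Reduce}}

\title{An Optimal Algorithm for Shortest Paths in Intersection Graphs of Objects with Subquadratic Union Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ planar objects of constant description complexity. We study the single-source shortest path problem in the unweighted intersection graph of $S$. For disks, the problem is known to be solvable in optimal $O(n\log n)$ time. For pseudodisks, fat triangles, and locally fat objects, the best previous bounds are larger by at least a logarithmic factor. We give a deterministic $O(n\log n)$ time algorithm for every class of objects whose union complexity is $o(n^2)$, which includes all of these classes. The bound is optimal in the algebraic decision tree model. Our analysis also shows that a class with union complexity $o(n^2)$ always has union complexity $n\cdot 2^{O(\log^* n)}$.
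\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ \emph{objects}, each a nonempty compact semialgebraic subset of the plane of constant description complexity. The \emph{intersection graph} $\G$ has one vertex per object, and two objects are adjacent when they share a point. In the single-source shortest path (SSSP) problem, we are given a source $s\in S$ and must compute a tree of paths with the fewest edges from $s$ to all reachable objects. Since $\G$ may be dense, a fast algorithm cannot construct it.

For disks, Brewer and Wang~\cite{BW25} and, independently, de Berg and Cabello~\cite{BC25} solved the problem in $O(n\log n)$ time, improving the $O(n\log^2 n)$ bound of Klost~\cite{Klost23}. This is optimal in the algebraic decision tree model, already for unit disks~\cite{CJ15}. The same upper bound holds for axis-parallel squares~\cite{Klost23,BW25}. Both optimal algorithms for disks use additively weighted Voronoi diagrams, which are not available for more general shapes. For fat triangles, de Berg and Cabello~\cite{BC25} obtained $O(n\log^2 n)$ time. Recently, de Berg, Jansen, and Lamme~\cite{BJL26} considered any class of topological disks with \emph{union complexity} $U$, meaning that the union of any $m$ of the objects has complexity at most $U(m)$. Their algorithm takes $O(\lambda_t(U(n))\log^2 n)$ expected time, where $t$ is a constant and $\lambda_t$ is the slightly superlinear Davenport--Schinzel function. This gives $O(\lambda_t(n)\log^2 n)$ for pseudodisks and $\lambda_t(n)2^{O(\log^*n)}\log^2 n$ for locally fat objects.

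In this paper, we extend the optimal bound from disks to \emph{every class with union complexity $o(n^2)$}: SSSP can be solved in $O(n\log n)$ deterministic time (Theorem~\ref{thm:main}). Thus we improve the bounds for pseudodisks, fat triangles, and locally fat objects, and the function $U$ disappears from the running time altogether. In fact, we only need that $S$ contains no \emph{grid} of some constant size (see Section~\ref{sec:pre}). Under that hypothesis the objects may be disconnected, have holes, and be in degenerate position. Some hypothesis appears to be necessary, since SSSP for arbitrary segments is at least as hard as Hopcroft's problem~\cite{BJL26}. Our constants are very large, and for disks the algorithm of~\cite{BW25} remains much simpler.

Our main tool is a procedure that reduces an intersection problem on $n$ objects, in $O(n\log n)$ time, to subproblems of polylogarithmic size whose \emph{total} size is $O(n)$. It uses $O(\log n/\log\log n)$ levels of divide-and-conquer, and an object may be copied at each level. The key point is that the number of copies grows by only a constant factor over all levels together, because many objects that are separated again and again at the same places would form a grid. The procedure also yields a gap theorem: union complexity $o(n^2)$ implies union complexity $n\cdot 2^{O(\log^*n)}$ (Corollary~\ref{cor:union}). Aronov, de Berg, Ezra, and Sharir~\cite{ABES14} proved this bound for locally fat objects, also by recursing on subproblems of polylogarithmic size.

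\subparagraph{Related work.}
Computing each breadth-first layer by a batched intersection test on a small set of candidates is an established approach~\cite{CS19,Klost23,BC25,BJL26}. We obtain our candidates from a constant-hop spanner; the size of such spanners was studied by Conroy and T\'oth~\cite{CT22} and by Chan and Huang~\cite{CH23}. Our decompositions are relatives of Matou\v{s}ek's shallow cuttings~\cite{Mat92b}. The idea of limiting their growth with planar separators appears in the work of Chan and Tsakalidis~\cite{CT16}. The splitting argument in Lemma~\ref{lem:total} is modeled on the analysis of Davenport--Schinzel sequences~\cite{SA95}. In other directions, the disk algorithm has been extended to geodesic disks in a simple polygon~\cite{BW26}, and shortest paths in edge-weighted disk graphs are treated in~\cite{Wang26}.

Section~\ref{sec:pre} collects definitions and tools, and Section~\ref{sec:algo} gives the algorithm.

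\section{Preliminaries}
\label{sec:pre}

We write $S_i$ for the set of objects at distance exactly $i$ from $s$ in $\G$, and $S_{\le i}$ for those at distance at most $i$. As in~\cite{BJL26}, we use the real RAM and assume that algebraic operations on a constant number of objects take constant time.

After a shear, we may assume that no object boundary contains a vertical segment. The boundary $\partial o$ of an object $o$ is then a union of \emph{arcs} of constant description complexity that meet only at common endpoints. Each arc is the graph of a continuous function on a closed interval, possibly a single point. Fix a constant $\kappa$ such that every object has at most $\kappa$ arcs, and the intersection of an arc with an object or with another arc has at most $\kappa$ connected components.

\subparagraph{Grids.}
A \emph{$q$-grid} consists of $2q$ distinct objects $a_1,\dots,a_q,b_1,\dots,b_q$ such that, for all $i$ and $t$, some point of $a_i\cap b_t$ lies in none of the other $2q-2$ objects. For example, $q$ disjoint horizontal bars crossing $q$ disjoint vertical bars form a $q$-grid. We call $S$ \emph{$q$-grid-free} if it contains no $q$-grid. This property is inherited by subsets.

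As usual, union complexity refers to objects in \emph{general position}: two boundaries meet only in finitely many proper crossings, and no point is on three boundaries. A \emph{union vertex} is a crossing that lies on the boundary of the union.

\begin{lemma}\label{lem:gridfree}
Suppose that $S$ is in general position and that every set of at most $m$ of its objects has at most $U(m)$ union vertices, where $U(m)=o(m^2)$. Then $S$ is $q$-grid-free for some $q$ that depends only on $U$ and $\kappa$.
\end{lemma}
\begin{proof}
Consider a $q$-grid and ignore all other objects. Let $y_{it}$ be a leftmost point of the closure of the set of points that lie in $a_i$ and $b_t$ only. Then $y_{it}$ is an arc endpoint or a crossing, since otherwise that set would extend farther to the left. Also, $y_{it}$ lies in $a_i\cap b_t$ and in the interior of no other object. Hence it lies in at most four objects, and one point serves at most four pairs $(i,t)$. So at least $q^2/4-4\kappa q$ crossings lie in at most four objects each. If we keep each object independently with probability $1/2$, each such crossing becomes a union vertex with probability at least $1/16$. Thus $U(2q)\ge (q^2/4-4\kappa q)/16$, which is false for large $q$.
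\end{proof}

The lemma applies to pseudodisks~\cite{KLPS86} and to fat triangles and locally fat objects~\cite{ABES14}. A grid remains a grid when its objects are slightly enlarged. Therefore, sets of disks, of homothets of a fixed convex body, or of fat triangles are $O(1)$-grid-free even in degenerate position.

From now on we assume only that $S$ is $q$-grid-free for a given constant $q\ge 2$. Hidden constants depend on $q$ and on the description complexity.

\subparagraph{Decompositions.}
Let $F\subseteq S$ be nonempty. A \emph{fork} of $F$ is a triple $(\gamma,\gamma',y)$, where $\gamma\ne\gamma'$ are arcs of objects in $F$ and $y$ is an endpoint of a component of $\gamma\cap\gamma'$ (the component may be just $y$). There are $O(|F|^2)$ forks. The \emph{vertices} of $F$ are these points $y$ and the arc endpoints.

From every vertex, draw a vertical \emph{wall} upward and one downward, each until it hits an arc or else to infinity. An endpoint of a wall that is not a vertex is a \emph{foot}. The result is the trapezoidal decomposition $\TD(F)$. Its \emph{cells} are the vertices, the feet, the relatively open edges (walls and \emph{arc edges}), and the open faces. Drawing entire vertical lines through the vertices instead gives the cylindrical decomposition $\CD(F)$. The two decompositions partition the plane into $O(|F|^2)$ and $O(|F|^3)$ path-connected cells, respectively, each of constant description complexity. If $F'\subseteq F$, then $\CD(F)$ refines both $\TD(F')$ and $\CD(F')$.

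An object \emph{crosses} a cell if it meets the cell but does not contain it. No object of $F$ crosses a cell of $\TD(F)$ or $\CD(F)$. The \emph{incidence graph} of $\TD(F)$ joins two cells when one lies in the closure of the other. This graph is planar, and the cells met by any path in the plane induce a connected subgraph of it.

\begin{lemma}\label{lem:low}
Let $B\subseteq S$ have size $\beta\ge1$. Call a cell of $\TD(B)$ \emph{low} if at most $\sqrt\beta$ objects of $B$ contain it. There are $O(\beta^{2-1/(4q)})$ low cells.
\end{lemma}
\begin{proof}
In a set of $m$ objects of $S$, call a pair \emph{private} if some point lies in these two objects and in no other object of the set. The graph of private pairs contains no $K_{q,q}$, so it has $O(m^{2-1/q})$ edges by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}. Following Clarkson and Shor~\cite{CS89}, keep each object of $B$ with probability $1/(2\sqrt\beta)$. The expected number of private pairs of the sample is $O(\beta^{1-1/(2q)})$. A pair with a common point that lies in at most $2\sqrt\beta$ objects of $B$ becomes private with probability $\Omega(1/\beta)$. Hence there are $O(\beta^{2-1/(2q)})$ such pairs.

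Let $V$ be the set of vertices in the closures of low cells. Only $O(\beta)$ of them are arc endpoints. Any other $y\in V$ belongs to a fork $(\gamma,\gamma',y)$ whose arcs come from different objects and do not coincide near $y$. By the previous paragraph, $O(\beta^{2-1/(2q)})$ such vertices lie in at most $2\sqrt\beta$ objects. If $y$ lies in more objects, then more than $\sqrt\beta$ of them miss an incident low cell and so have an arc through $y$. Each of these arcs forms a fork at $y$ with $\gamma$ or $\gamma'$. There are thus only $O(\beta^{3/2})$ vertices of this kind, and $|V|=O(\beta^{2-1/(2q)})$.

Let $d(y)$ be the number of arc edges at $y$. Any two of them that leave $y$ on the same side give a fork at $y$, so $\sum_y d(y)^2=O(\beta^2)$. By the Cauchy--Schwarz inequality,
\[
\sum_{y\in V}(d(y)+1)=O\bigl(\beta\sqrt{|V|}\bigr)=O\bigl(\beta^{2-1/(4q)}\bigr).
\]
Up to a constant factor, this bounds the number of low cells with a vertex in their closure, which include all low faces and walls. Every other low cell is a foot or one of the two arc edges at a foot. A foot and its two arc edges lie in the same objects, and an object containing a wall contains its foot. So each of these cells can be charged to a low wall, with at most three charges per wall.
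\end{proof}

\subparagraph{Standard tools.}
In the next lemma, a cell is any cell of any decomposition as above.

\begin{lemma}\label{lem:tools}
Let $L$ be a set of $m\ge 1$ objects and let $t\ge2$. Each of the following can be done deterministically in $O(m\log t)+t^{O(1)}$ time.
\begin{enumerate}
\item Given at most $t$ cells, partition $L$ into $t^{O(1)}$ \emph{classes}, such that the objects of a class meet the same given cells and contain the same given cells.
\item Compute a \emph{$t$-sample} of $L$. This is a nonempty set $A\subseteq L$ of size $O(t\log t)$ such that, for every cell $\Delta$:
(a) if no object of $A$ crosses $\Delta$, then at most $m/t$ objects of $L$ cross $\Delta$;
(b) if at most $m/t$ objects of $L$ contain $\Delta$, then at most $2|A|/t$ objects of $A$ contain $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By quantifier elimination and linearization, we can map the objects to points of $\bbR^d$, with $d=O(1)$, so that the signs of $O(1)$ affine functions determined by $\Delta$ tell whether an object meets or contains $\Delta$. The first task is then point location among $O(t)$ hyperplanes, which takes $O(\log t)$ time per point after $t^{O(1)}$ preprocessing~\cite{DL76}.

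For the second task, let a \emph{range} be the set of objects that cross a given cell, or the set of those that contain it. Each range is cut out by $O(1)$ disjoint simplices. Matou\v{s}ek~\cite{Mat92a} computes, in $O(m\log t)$ time, a subset $L'$ of size $t^{O(1)}$ such that the fractions $x$ of $L$ and $x'$ of $L'$ in any range satisfy $|x-x'|\le 1/(8t)$. (His algorithm needs $m$ to exceed a fixed power of $t$; otherwise take $L'=L$.) Br\"onnimann, Chazelle, and Matou\v{s}ek~\cite{BCM99} compute, in polynomial time, a sensitive $\varepsilon$-approximation of $L'$. This is a subset $A$ of size $O(\varepsilon^{-2}\log(1/\varepsilon))$ whose fraction $x''$ in any range satisfies $|x'-x''|\le\frac{\varepsilon}{2}(\sqrt{x'}+\varepsilon)\le x'/4+3\varepsilon^2/4$. With $\varepsilon^2=1/(4t)$ we obtain $|x-x''|\le (x+1/t)/2$, which implies (a) and (b).
\end{proof}

\begin{lemma}[Lipton and Tarjan~\cite{LT80}]\label{lem:sep}
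Given a planar graph with $M$ vertices, nonnegative vertex weights of total $W$, and $0<\varepsilon\le1$, one can find in polynomial time $O(\sqrt{M/\varepsilon})$ vertices whose removal leaves no component of weight greater than $\varepsilon W$.
\end{lemma}

\section{The algorithm}
\label{sec:algo}

Section~\ref{sec:desc} describes the algorithm. Section~\ref{sec:time} bounds its running time, which is the main part of the proof, and Section~\ref{sec:correct} shows that it is correct.

\subsection{Algorithm description}
\label{sec:desc}

Algorithm~\ref{algo:sssp} is a breadth-first search with two subroutines. The first constructs a \emph{$6$-hop spanner}: a subgraph $H$ of $\G$ in which any two intersecting objects are joined by a path of at most six edges. The second is a \emph{red-blue test}: given a subset of $S$ colored red and blue, it reports every blue object that meets a red one, together with one such red \emph{witness}.

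\begin{algorithm}[ht]
\caption{SSSP for a grid-free set of objects}\label{algo:sssp}
Construct a $6$-hop spanner $H$ of $\G$\;
$S_0\gets\{s\}$; $i\gets0$\;
\While{$S_i\ne\emptyset$}{
  $i\gets i+1$\;
  $Q_i\gets$ the objects outside $S_{\le i-1}$ within six edges of $S_{i-1}$ in $H$\label{line:cand}\;
  Run the red-blue test with $S_{i-1}$ red and $Q_i$ blue\;
  $S_i\gets$ the reported objects, each with its witness as predecessor\;
}
\end{algorithm}

Both subroutines are based on one procedure, \Reduce. We describe it for $S$; when it is run on a subset, $n$ is the size of that subset. If $n$ is below a sufficiently large constant, it returns its input as a single list. Otherwise, set
\[
T=4\kappa q^2,\qquad g=\lceil\log_2 n\rceil,\qquad \rho=g^{100q},\qquad r=\rho^{3T+3},\qquad k_j=n/g^j .
\]
Let $h$ be the least integer with $k_h\le r^c$, where $c\ge5$ is a constant fixed in Section~\ref{sec:time}. Note that $h\le g$ and $h\log r=O(\log n)$.

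\subparagraph{The procedure \Reduce.}
We build a tree with levels $0,\dots,h$. Along the way, the calling subroutine may \emph{delete} objects; the others are \emph{live}. Each node $v$ has a \emph{region} $X_v\subseteq\bbR^2$ and a \emph{list} $L_v$, which contains every live object that meets $X_v$. The regions of one level are pairwise disjoint. The root has region $\bbR^2$ and list $S$. Nodes created with empty lists are discarded. For $j=0,\dots,h-1$, we perform Step~1 at all nodes of level $j$ and then Step~2 at all nodes of level $j$. The output consists of the lists of level $h$.

\medskip\noindent\emph{Step 1: shrinking the region.}
Compute an $r$-sample of $L_v$, and let $F_v$ be its union with all samples taken, in either step, at the proper ancestors of $v$. The construction will ensure that $X_v$ is a union of cells of $\CD(F_v)$. Let $\Phi_v$ be the set of these cells, and partition $L_v$ into classes with respect to $\Phi_v$. The caller may now delete objects.

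When this has been done at all nodes of level $j$, let $\Lambda_j$ be the set of live objects, and remove all other objects from the lists of level $j$. A cell of $\Phi_v$ is \emph{settled} if at least three objects of $L_v$ contain it, and \emph{active} otherwise. Let $Y_v$ be the union of the active cells of $v$.

\medskip\noindent\emph{Step 2: splitting the region.}
Let $m=|L_v|$. If $m\le k_{j+1}$, give $v$ one child, with region $Y_v$. Otherwise we \emph{split} $v$ as follows.

Compute a $\rho$-sample $B_v$ of $L_v$. A cell of $\TD(B_v)$ is a \emph{deep cell} of $v$ if more than $m/\rho$ objects of $L_v$ contain it, and is \emph{shallow} otherwise. Let $P_v$ be the subgraph of the incidence graph induced by the shallow cells. For $o\in L_v$, consider the subgraph of $P_v$ induced by the cells that $o$ meets. A component of this subgraph is a \emph{fragment} of $o$ if one of its cells meets $o\cap Y_v$. Every fragment of every object puts one unit of weight on one of its cells. Let $W_v$ be the total weight.

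Apply Lemma~\ref{lem:sep} to $P_v$ with $\varepsilon=1/g^2$ to obtain a set $Z_v$ of cells. Pack the components of $P_v-Z_v$ greedily into at most $2g^2+1$ groups, each of weight at most $W_v/g^2$, and let $Z_v$ be one more group. For each group, create a child whose region is the part of $Y_v$ covered by the cells of the group. There are at most $3g^2$ children. Their regions partition $Y_v$, because $Y_v$ avoids the deep cells (Observation~\ref{obs:depth}).

Whether or not $v$ is split, the list of a child $w$ consists of the objects of $L_v$ that meet $X_w$.

\subparagraph{The spanner.}
We run \Reduce\ without deletions and add edges to $H$ after Step~1 at each node $v$. For each settled cell $\varphi$, choose an object $o_\varphi\in L_v$ that contains it. For each class whose objects meet some settled cell, do two things. First, choose one such cell $\psi$ and join every object of the class to $o_\psi$. Second, choose one representative of the class and join it to $o_\varphi$ for every settled cell $\varphi$ that it meets. Loops are ignored.

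We then repeat this process once on each output list, as a separate instance. Finally, we add an edge for every intersecting pair within each list produced by this second round.

\subparagraph{The red-blue test.}
We run \Reduce\ with the following rule in Step~1. A blue object $b\in L_v$ is deleted if there are a cell $\varphi\in\Phi_v$ and a red object $a\in L_v$ such that one of $a,b$ contains $\varphi$ and the other meets $\varphi$. We report $b$ with witness $a$. Red objects are never deleted. Again we repeat the process once on each output list, and finally test all red-blue pairs within each list of the second round.

\subsection{Algorithm implementation and time analysis}
\label{sec:time}

We first bound the sizes of the lists in \Reduce. The bounds hold for any choice of deletions. Fix a level $j<h$ and assume that
\begin{equation}\label{eq:inv}
|L_u|\le k_\ell\quad\text{for every node $u$ of every level $\ell\le j$.}
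\end{equation}
This is true for $j=0$, and Lemma~\ref{lem:size} will extend it to level $j+1$. Let $Y^\ell$ be the union of the sets $Y_u$ over the nodes $u$ of level $\ell$. Then $Y^0\supseteq Y^1\supseteq\cdots\supseteq Y^j$.

\begin{observation}\label{obs:depth}
Let $\ell\le j$. Every point of $Y^\ell$ lies in at most $2k_\ell/r$ objects of $\Lambda_\ell$. Every deep cell of a node of level $\ell$ is contained in more than $k_\ell/(g\rho)$ objects of $\Lambda_\ell$, and hence is disjoint from $Y^\ell$.
\end{observation}
\begin{proof}
Let $\varphi$ be an active cell of a node $u$ of level $\ell$. All objects of $\Lambda_\ell$ that meet $\varphi$ are in $L_u$. At most $k_\ell/r$ of them cross $\varphi$, by property (a) of the $r$-sample, and at most $2\le k_\ell/r$ contain it. The second claim holds because a node is split only if $m>k_\ell/g$.
\end{proof}

\begin{observation}\label{obs:boundary}
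If an object $o$ contains no active cell of $v$, then every point of $o\cap Y_v$ is joined to a point of $\partial o$ by a path in $o\cap Y_v$.
\end{observation}
\begin{proof}
Within the active cell containing the point, take a path to a point outside $o$. Since $o$ is closed, the maximal initial part of the path that lies in $o$ ends on $\partial o$.
\end{proof}

We need to control two kinds of objects at a node $v$ of level $j$. An object of $L_v\cap\Lambda_j$ is \emph{exceptional} at $v$ if it contains an active cell of $v$, or if $v$ is split and the object meets a cell of $Z_v$.

\begin{lemma}\label{lem:exc}
At most $k_j/g^8$ objects are exceptional at $v$, and at most $2k_j/r$ of them contain an active cell. If $v$ is split, then $P_v$ has at most $\rho^2/g^{20}$ cells.
\end{lemma}
\begin{proof}
We have $|F_v|=O(hr\log r)$, so $|\Phi_v|\le r^4$. Since $k_j>r^5$, at most $2r^4\le 2k_j/r$ live objects contain an active cell.

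Suppose that $v$ is split, and let $\beta=|B_v|=O(\rho\log\rho)$. By property (b), a shallow cell is contained in at most $2\beta/\rho\le\sqrt\beta$ objects of $B_v$. By Lemma~\ref{lem:low}, there are at most $\rho^{2-1/(5q)}=\rho^2/g^{20}$ shallow cells. Hence $|Z_v|=O(\rho/g^9)$. Each shallow cell is contained in at most $m/\rho$ objects of $L_v$ and, by property (a), is crossed by at most $m/\rho$. So $O(k_j/g^9)$ objects of $L_v$ meet a cell of $Z_v$.
\end{proof}

An object of $\Lambda_j$ is \emph{alternating} at $v$ if one of its arcs contains points
\[
p_0,\ x_1,\ p_1,\ x_2,\ \dots,\ x_T,\ p_T
\]
in this left-to-right order, where each $p_t$ lies in $Y^j$ and each $x_t$ lies in a deep cell of $v$ or of an ancestor of $v$. The points $p_t$ need not lie in the region of $v$. The next lemma is the heart of the analysis.

\begin{lemma}\label{lem:alt}
Only $O(k_j/\rho^3)$ objects are alternating at $v$.
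\end{lemma}
\begin{proof}
We will use twice the fact that a digraph with $N$ vertices and out-degrees at most $d$ has an independent set of size at least $N/(2d+1)$.

For each alternating object, fix an arc and points as in the definition. Its \emph{signature} is the sequence $(\Delta_1,\dots,\Delta_T)$ of deep cells chosen for $x_1,\dots,x_T$. The node $v$ and its ancestors have $O(h\rho^2\log^2\rho)\le\rho^3$ deep cells in total, so there are at most $\rho^{3T}$ signatures. Put $D=2k_j/r$. We show that fewer than $q(2(T+1)D+1)=O(k_j/r)$ objects have any one signature. Since $r=\rho^{3T+3}$, this proves the lemma. Suppose that some signature $(\Delta_1,\dots,\Delta_T)$ violates the claim. We construct a $q$-grid.

\medskip\noindent\emph{Choosing the objects $a_i$.}
Among the objects with this signature, draw an edge from $a$ to $a'\ne a$ if $a'$ contains one of the points $p_0,\dots,p_T$ of $a$. By Observation~\ref{obs:depth}, the out-degrees are at most $(T+1)D$. Hence there is an independent set $a_1,\dots,a_q$. Denote the points of $a_i$ by $p_{i,t}$ and $x_{i,t}$. Note the following fact.
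\begin{quote}
$(*)$ An object that contains none of $p_{i,0},\dots,p_{i,T}$ contains at most $\kappa$ of $x_{i,1},\dots,x_{i,T}$.
\end{quote}
Indeed, its intersection with the arc of $a_i$ has at most $\kappa$ components, and a component containing two points $x_{i,t}$ would contain a point $p_{i,t'}$ between them.

\medskip\noindent\emph{Choosing the objects $b_t$.}
Let $\Delta_t$ be a deep cell at level $\ell\le j$. The $q(T+1)$ points $p_{i,t'}$ all lie in $Y^j\subseteq Y^\ell$. By Observation~\ref{obs:depth}, at most $2q(T+1)k_\ell/r$ objects of $\Lambda_\ell$ contain one of these points, while more than $k_\ell/(g\rho)$ contain $\Delta_t$. The latter number is larger. So there is an object $b_t\supseteq\Delta_t$ that contains none of the points $p_{i,t'}$. In particular, $b_t$ differs from every $a_i$. It does not matter whether $b_t$ is still live, since it belongs to $S$.

\medskip\noindent\emph{Selecting $q$ indices.}
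Discard an index $t$ if $x_{i,t}\in a_{i'}$ for some $i\ne i'$. By $(*)$, at least $T-\kappa q^2=3\kappa q^2$ indices remain. Among them, draw an edge from $t$ to $t'\ne t$ if $b_t$ contains $x_{i,t'}$ for some $i$. By $(*)$, the out-degrees are at most $\kappa q$. Since $3\kappa q^2\ge q(2\kappa q+1)$, there is an independent set $I$ of $q$ indices. For $t\in I$, the point $x_{i,t}$ lies in $a_i$ and $b_t$, in no $a_{i'}$ with $i'\ne i$, and in no $b_{t'}$ with $t'\in I\setminus\{t\}$. In particular, the objects $b_t$ with $t\in I$ are distinct. Together with $a_1,\dots,a_q$ they form a $q$-grid, a contradiction.
\end{proof}

\begin{lemma}\label{lem:size}
Every child $w$ of $v$ has $|L_w|\le k_{j+1}$.
\end{lemma}
\begin{proof}
We may assume that $v$ is split. Suppose that $o\in L_v$ contains no active cell and has more than $\kappa T$ fragments. By Observation~\ref{obs:boundary}, and since $Y_v$ avoids the deep cells, each fragment has a cell containing a point of $\partial o\cap Y_v$. Some arc of $o$ therefore contains $T+1$ such points from distinct fragments. Between two consecutive ones the arc meets a deep cell of $v$, as otherwise the two fragments would be the same. So $o$ is alternating at $v$.

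Every object has at most $\rho^2$ fragments, as $P_v$ has no more cells than that. Lemmas~\ref{lem:exc} and~\ref{lem:alt} now give
\[
W_v\le \kappa T k_j+\rho^2\bigl(2k_j/r+O(k_j/\rho^3)\bigr)=O(k_j).
\]
If $o\in L_w$ is not exceptional at $v$, then one of its fragments has a cell in the group of $w$. This fragment avoids $Z_v$, so it lies entirely in that group and contributes to its weight. Thus $|L_w|\le W_v/g^2+k_j/g^8=O(k_j/g^2)$, which is at most $k_{j+1}$ for large $n$.
\end{proof}

By induction, \eqref{eq:inv} and the statements above hold at all levels. We next bound the total size of a level. Let $\nu_j$ be the number of nodes of level $j$, and let $N_j$ be the total size of their lists when they are created.

\begin{lemma}\label{lem:total}
For $0\le j\le h$, we have $\nu_j\le g^{j+4}$ and $N_j\le (2^{T+1}\kappa+1)n$.
\end{lemma}
\begin{proof}
Both bounds hold at level $0$. Assume that they hold up to level $j<h$. Since $N_j\le gn$, at most $gn/k_{j+1}=g^{j+2}$ nodes of level $j$ are split. Hence $\nu_{j+1}\le\nu_j+3g^{j+4}\le g^{j+5}$.

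An \emph{entry} is a pair $(o,w)$ such that $o$ is in $L_w$ when $w$ is created. It is \emph{fresh} if $w$ is the root or $o$ is exceptional at the parent of $w$. By Lemma~\ref{lem:exc}, the number of fresh entries up to level $j+1$ is at most
\[
n+\sum_{\ell\le j}\nu_\ell\cdot\frac{k_\ell}{g^8}\cdot3g^2\le n+\frac{3hn}{g^2}\le 2n .
\]
The \emph{origin} of $(o,w)$ is the fresh entry $(o,u)$ with $u$ lowest on the path from the root to $w$. An entry $(o,w)$ of level $j+1$ is \emph{regular} if $o$ is not alternating at the parent of $w$. By Lemma~\ref{lem:alt}, the number of entries of level $j+1$ that are not regular is $O(\nu_{j+1}k_j/\rho^3)=O(g^5n/\rho^3)$, which is at most $n$. It remains to show that a fresh entry $(o,u)$ is the origin of at most $2^T\kappa$ regular entries of level $j+1$. This is clear if $u$ has level $j+1$, so assume otherwise.

Let $(o,w)$ be an entry of level $j+1$ with origin $(o,u)$, and let $v$ be the parent of $w$. Then $o$ is not exceptional at any node of the path from $u$ to $v$. Apply Observation~\ref{obs:boundary} to a point of $o\cap X_w$. The resulting path stays in $X_w$: either $X_w=Y_v$, or $v$ is split and the path avoids both the deep cells and the cells of $Z_v$. So we can choose a point $p_w\in\partial o\cap X_w\subseteq Y^j$. These points are distinct for distinct $w$. Assign each to an arc of $o$ containing it. It suffices to show that at most $2^T$ of the points assigned to one arc $\gamma$ come from regular entries.

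Order these points along $\gamma$. The subarc between two consecutive points $p_w,p_{w'}$ is a \emph{gap}, and its \emph{owner} is the lowest common ancestor $z$ of $w$ and $w'$. The node $z$ is split, and $o$ is not exceptional at $z$, so the gap meets no cell of $Z_z$. Its endpoints lie in the regions of different children of $z$, and hence in different components of $P_z-Z_z$. Therefore, \emph{every gap meets a deep cell of its owner}.

Now divide the sequence of points recursively. In a run of at least two consecutive points, the lowest common ancestor of all their nodes owns some gap of the run. Cut the run at that gap and recurse on both parts. This defines a binary tree whose leaves are the points, and at most $2^T$ leaves have depth less than $T$. If $p_w$ has depth at least $T$, then at least $T$ distinct gaps are owned by proper ancestors of $w$. Each of these gaps meets a deep cell of its owner and has both endpoints in $Y^j$. Thus $o$ is alternating at the parent of $w$, and $(o,w)$ is not regular.
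\end{proof}

\subparagraph{Implementation.}
Consider a node $v$. By Lemma~\ref{lem:tools}, its samples and classes take $O(|L_v|\log r)+r^{O(1)}$ time. The decompositions have size $r^{O(1)}$ and are built by brute force. The settled cells are found from the number of live objects in each class. In Step~2, we partition $L_v$ into classes again, now with respect to all cells of $\CD(F_v\cup B_v)$. Every cell of $\TD(B_v)$, the set $Y_v$, and the regions of the children are unions of these cells. So the objects of a class have the same fragments and go to the same children, and we compute this information once per class.

The spanner edges and the red-blue deletions are also determined once per class, and then applied in one pass over $L_v$. For the deletions, it is enough to record one red object from each class that has one. Apart from writing the lists of its children, a node thus takes $O(|L_v|\log r)+r^{O(1)}$ time. The exponent in the last term does not depend on $c$, and we fix $c\ge5$ so that this term is at most $r^{c-1}$.

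For $j<h$ we have $\nu_j\le g^4n/k_j<g^4n/r^c$. Hence the terms $r^{c-1}$ sum to at most $hg^4n/r\le n$. By Lemma~\ref{lem:total}, the remaining work is $O(hn\log r)=O(n\log n)$. We have proved the following.

\begin{lemma}\label{lem:reduce}
The procedure \Reduce, including the work of either caller, takes $O(n\log n)$ time. Its output lists have size $O(\log^{O(1)}n)$ each and size $O(n)$ in total.
\end{lemma}

The second round of either subroutine therefore takes $O(n\log\log n)$ time. It produces lists of size $(\log\log n)^{O(1)}$ each and $O(n)$ in total, and examining all pairs within these lists takes $n(\log\log n)^{O(1)}$ time. So both subroutines run in $O(n\log n)$ time on $n$ objects. In particular, $H$ has $O(n\log n)$ edges.

We implement Line~\ref{line:cand} of Algorithm~\ref{algo:sssp} by a breadth-first search of depth six in $H$, started from $S_{i-1}$. As $H$ is a subgraph of $\G$, this search visits only objects whose distance from $s$ is between $i-7$ and $i+5$. Each object is thus visited in at most $13$ iterations. The searches take $O(n\log n)$ time in total, and $\sum_i(|S_{i-1}|+|Q_i|)=O(n)$. Hence the red-blue tests, and the whole algorithm, take $O(n\log n)$ time.

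\subsection{Algorithm correctness}
\label{sec:correct}

Both subroutines rely on the following property of \Reduce.

\begin{observation}\label{obs:cover}
Let $a$ and $b$ be objects that are never deleted, and let $p\in a\cap b$. Then either some output list contains both $a$ and $b$, or there is a node $v$ such that $a,b\in L_v$ and $p$ lies in a settled cell of $v$.
\end{observation}
\begin{proof}
Start at the root. Whenever $p\in X_v$, both objects are in $L_v$. If $v$ is not at level $h$ and $p$ is in no settled cell of $v$, then $p\in Y_v$, and we continue at the child whose region contains $p$.
\end{proof}

\subparagraph{The spanner.}
Every edge added to $H$ joins two intersecting objects. Suppose that $a,b\in L_v$ both meet a settled cell $\varphi$ of $v$. Let $a'$ and $\psi$ be the representative and the cell chosen for the class of $a$. The sequence $a,o_\psi,a',o_\varphi$ gives a walk of at most three edges in $H$. The same holds for $b$, so $a$ and $b$ are within six edges of each other. By Observation~\ref{obs:cover}, applied to both rounds, every intersecting pair is either connected in this way or lies in a final list, where it receives its own edge.

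\subparagraph{The red-blue test.}
Every reported object meets its witness. Conversely, suppose that a blue object $b$ meets a red object $a$ at a point $p$, and that $b$ is not deleted in a run of \Reduce\ on a set containing both. Assume that $a,b\in L_v$ and that $p$ lies in a settled cell $\varphi$ of $v$. Some object $o\in L_v$ that survived Step~1 contains $\varphi$. If $o$ is red, the rule would have deleted $b$. If $o$ is blue, the rule would have deleted $o$, because $a$ meets $\varphi$. Both cases are impossible, so $a$ and $b$ share an output list by Observation~\ref{obs:cover}. Hence $b$ is reported in one of the two rounds or in the final test.

\subparagraph{The search.}
Assume that $S_0,\dots,S_{i-1}$ have been computed correctly. Each object at distance $i$ meets an object of $S_{i-1}$, so it belongs to $Q_i$ because $H$ is a $6$-hop spanner. An object of $Q_i$ has distance $i$ exactly when it meets an object of $S_{i-1}$, which is what the red-blue test decides. Thus $S_i$ and its predecessors are correct.

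\medskip
Together with Lemma~\ref{lem:gridfree}, this gives our main result.

\begin{theorem}\label{thm:main}
Fix $q\ge2$. Let $S$ be a $q$-grid-free set of $n$ compact semialgebraic sets of constant description complexity in the plane. A shortest path tree of $\G$ from any given source can be computed deterministically in $O(n\log n)$ time. In particular, this holds for objects in general position from any class with union complexity $o(n^2)$, such as pseudodisks and locally fat objects, and for disks and fat triangles in arbitrary position.
\end{theorem}

Since unit disks are a special case, the lower bound of~\cite{CJ15} shows that this running time is optimal in the algebraic decision tree model.

\subparagraph{A consequence for union complexity.}
The size bounds for \Reduce\ also have a purely combinatorial consequence.

\begin{corollary}\label{cor:union}
For fixed $q$, a $q$-grid-free set of $n$ objects in general position has at most $n\cdot2^{O(\log^*n)}$ union vertices. Hence every class of objects of bounded description complexity with union complexity $o(n^2)$ has union complexity at most $n\cdot2^{O(\log^*n)}$.
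\end{corollary}
\begin{proof}
Recall that a pair of objects is private if some point lies in these two objects only. Let $f(n)$ be the largest ratio of the number of private pairs to the number of objects, over all $q$-grid-free sets of at most $n$ objects. Run \Reduce\ without deletions. A point that lies in exactly two objects is in no settled cell. By Observation~\ref{obs:cover}, every private pair therefore lies in some output list, and it is also private within that list. Lemma~\ref{lem:reduce} gives $f(n)\le C\,f(C\log^C n)$ for a constant $C$ and all large $n$. It follows that $f(n)\le 2^{O(\log^*n)}$. In general position, each union vertex lies in exactly two objects, and each pair accounts for $O(1)$ union vertices. This proves the first claim, and the second follows from Lemma~\ref{lem:gridfree}.
\end{proof}

\end{document}
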